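\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}

\begin{document}

\title{Finite groups of deficiency zero with large alternating quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F05, 20D06}
\keywords{Deficiency zero, balanced presentation, alternating group, covering group}

\begin{abstract}
For every prime $p\equiv 11\pmod{12}$ we give an explicit presentation, with two generators and two relations, of a central product of the double cover of $A_{p+2}$ with a metacyclic group. Thus infinitely many alternating groups are quotients of finite groups of deficiency zero. The same holds for symmetric groups. We also find a family of finite groups with three generators and three relations.
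\end{abstract}

\maketitle

\section{Introduction}

A presentation of a finite group has at least as many relations as generators, and the group has \emph{deficiency zero} when equality can be achieved. Most known examples are soluble; see \cite{HNO} for a survey. Wilson \cite{Wi} conjectured, nevertheless, that the universal cover of every non-abelian finite simple group can be defined by two generators and two relations. A weaker question is already difficult:
\begin{quote}
Which finite simple groups are quotients of finite groups of deficiency zero?
\end{quote}

Campbell and Robertson \cite{CR} showed that $SL(2,p)$ has deficiency zero for odd primes $p$, and many simple groups of small order have been handled by computer \cite{CHRR}. We know of no infinite family of non-abelian simple groups, other than $PSL(2,p)$, for which the literature answers the question. MacManus and Vankov \cite{MV} have recently embedded all finitely presented groups in a two-relator group, but their groups are infinite unless they are trivial.

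The closest earlier work is due to Guralnick, Kantor, Kassabov and Lubotzky \cite{G1,G2}. Let $p\equiv 11\pmod{12}$ be a prime and let $T$ be the subgroup of index $2$ in $AGL(1,p)$. They present $A_{p+2}\times T$ and $2.A_{p+2}\times T$ with two generators and three relations \cite[Section 4]{G2}, and they reach two relations for $2.A_{p+2}$ in the profinite category.

In this paper we obtain ordinary presentations with two relations, the least possible number, for closely related groups. This answers the above question affirmatively for a family of simple groups of unbounded rank.

We fix throughout a prime $p\equiv 5\pmod 6$ and an element $\lambda\in\F_p^\times$ such that $\lambda$ and $-1$ generate $\F_p^\times$. Let $k$ be the order of $\lambda$. Either $k=p-1$, or else $k=(p-1)/2$ is odd, and the second option is available exactly when $p\equiv 11\pmod{12}$. In both cases $3\nmid k$. As $\lambda\neq 1$, we may choose a positive integer $s$ such that
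\begin{equation}\label{s}
s(\lambda-1)=1\ \text{ in }\F_p,\qquad s\not\equiv 1\pmod 3.
\end{equation}
Then $\lambda=(s+1)/s$ in $\F_p$ and $6\mid s(s+1)$. We define
$$
G(p,s)=\langle a,x\mid x^{-3}a^sx^3=a^{s+1},\ (x^{k}a^{-s}x^{-2k}a^{s})^2=a^p\rangle .
$$

\medskip

\noindent{\bf Theorem A.} {\it The group $G(p,s)$ is finite of order $2kp\,(p+2)!$. It has a normal subgroup isomorphic to $2.A_{p+2}$ with metacyclic quotient. Moreover:

(a) If $k=(p-1)/2$, then
$$G(p,s)\cong (2.A_{p+2}\circ C_4)\times T,$$
where $T$ is the subgroup of index $2$ in $AGL(1,p)$ and the central product identifies the central involutions. In particular, $G(p,s)$ maps onto $A_{p+2}$.

(b) If $k=p-1$, then $G(p,s)$ maps onto $S_{p+2}$.}

\medskip

For instance, $p=11$, $\lambda=5$, $k=5$ and $s=3$ give
$$
\langle a,x\mid x^{-3}a^3x^3=a^{4},\ (x^{5}a^{-3}x^{-10}a^{3})^2=a^{11}\rangle\cong (2.A_{13}\circ C_4)\times (C_{11}\rtimes C_5).
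$$

Theorem A falls short of Wilson's conjecture for these degrees. It establishes the conjectured presentation only up to the metacyclic factor $C_4\times T$, which we are unable to remove.

From \cite{G1,G2} we take the idea of letting an affine group permute Carmichael's generators of $A_{p+2}$, and that of encoding a multiplier and a $3$-cycle as powers of one generator. Our first relation goes back to Neumann \cite{N}. Replacing two power relations by their equality is a standard device, used for instance in \cite{CR}.

Our contribution is to show that Carmichael's relation can be merged in this way with the relation $a^p=1$. It is not evident that the common value of the two powers generates a normal subgroup, or even that $a$ has finite order. We prove in Section \ref{relations} that this common value is in fact trivial. Section \ref{structure} deduces an upper bound for the order of $G(p,s)$ and constructs an image that attains it.

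The last section concerns finite groups of deficiency zero that require three generators. Few families of these are known; see \cite{Me,W,P,J}. For positive integers $\alpha,\beta,\gamma$, set
$$
H(\alpha,\beta,\gamma)=\langle X,Y,Z\mid Y^Z=X^\alpha Y,\ (Y^{-\beta}X)^Z=X^{\alpha+1},\ [X,Y]=Z^\gamma\rangle .
$$

\medskip

\noindent{\bf Theorem B.} {\it The group $H(\alpha,\beta,\gamma)$ is finite, with abelianization $C_\alpha\times C_\beta\times C_\gamma$. Hence it requires three generators whenever $\gcd(\alpha,\beta,\gamma)>1$. If $3\mid\alpha$ and $\beta\gamma$ is odd, then it maps onto $A_4$.}

\medskip

We have not found this family in the literature. Its finiteness is proved by Macdonald's method \cite{M}, developed further in \cite[Section 2]{Sz}, of conjugating a commutator identity in order to expose a central element.

Our conventions are $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and permutations act on the right. No proof depends on machine calculation.

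\section{Preliminary results}

We require three classical results. The first is due to Carmichael \cite{Ca}.

\begin{theorem}\label{carm}
If $n\geq 2$, then
$$
A_{n+2}\cong\langle c_1,\dots,c_n\mid c_i^3=1,\ (c_ic_j)^2=1\ (i\neq j)\rangle,
$$
where $c_i$ corresponds to the $3$-cycle $(i,\,n+1,\,n+2)$.
\end{theorem}

The other two are due to Schur; see \cite[10.1.3 and 10.1.4]{R} and \cite{Sc}, respectively.

\begin{theorem}\label{transfer}
Let $C$ be a central subgroup of finite index $n$ in a group $Q$. Then $g\mapsto g^n$ is a homomorphism $Q\to C$, and $[Q,Q]$ is finite.
\end{theorem}

\begin{theorem}\label{cover}
If $n\geq 4$, then $S_n$ has a central extension by a group of order $2$ in which every preimage of a product of two disjoint transpositions has order $4$.
\end{theorem}

The preimage of $A_n$ in this extension is the double cover $2.A_n$. It has order $n!$, and $S_n$ acts on it by conjugation.

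\section{Further relations in $G(p,s)$}\label{relations}

Set $G=G(p,s)$ and
$$
h=x^3,\qquad v=x^k,\qquad \zeta=x^{3k}=h^k=v^3,\qquad w=v\,(v^{-2})^{a^s}.
$$
The defining relations of $G$ become
\begin{equation}\label{def}
(a^s)^h=a^{s+1},\qquad w^2=a^p.
\end{equation}
In $G/[G,G]$ they read $a=1$ and $x^{2k}=1$. Thus $G/[G,G]$ is finite.

\begin{lemma}\label{gen}
We have $G=\langle a,h,w\rangle$.
\end{lemma}

\begin{proof}
Let $K=\langle a,h,w\rangle$ and $y=v^{-2}$, so that $w=v\,y^{a^s}$. Since $h$ commutes with $v$, conjugation by $h$ gives $w^h=v\,y^{a^{s+1}}$. Therefore
$$
w^{-1}w^h=(y^{-1})^{a^s}\,y^{a^{s+1}}=[y,a]^{a^s}.
$$
It follows that $[y,a]=(a^{-1})^y a$ is in $K$, whence $a^y\in K$. Now
$$
w=v\,a^{-s}\,y\,a^s=vy\,(a^{y})^{-s}a^s
$$
shows that $v^{-1}=vy\in K$. Thus $K$ contains $x^3$ and $x^k$. As $3\nmid k$, it contains $x$.
\end{proof}

\begin{lemma}\label{order}
The element $a$ has finite order relatively prime to $6$. Moreover, $h$ normalizes $\langle a\rangle$ and commutes with no non-trivial element of $\langle a\rangle$.
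\end{lemma}

\begin{proof}
Suppose that $a$ has infinite order. Let $M$ consist of all $g\in G$ such that $(a^i)^g=a^j$ for some non-zero integers $i,j$. The ratio $\Delta(g)=j/i$ depends only on $g$. If $(a^i)^g=a^j$ and $(a^{i'})^{g'}=a^{j'}$, then
$$
(a^j)^{g^{-1}}=a^i,\qquad (a^{ii'})^{gg'}=a^{jj'}.
$$
Hence $M$ is a subgroup and $\Delta:M\to\Q^\times$ is a homomorphism.

By (\ref{def}) we have $a,h\in M$. Also $w\in M$, because $w$ commutes with $w^2=a^p$. Thus $M=G$ by Lemma \ref{gen}. But $\Delta(h)=(s+1)/s$ has infinite order, while $G/[G,G]$ is finite. This contradiction shows that $a$ has finite order, say $N$.

The conjugate elements $a^s$ and $a^{s+1}$ have the same order, so $\gcd(N,s)=\gcd(N,s+1)$. This number divides two consecutive integers and is therefore $1$. As $6\mid s(s+1)$, we obtain $\gcd(N,6)=1$. Furthermore,
$$
\langle a\rangle^h=\langle a^s\rangle^h=\langle a^{s+1}\rangle=\langle a\rangle.
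$$
Finally, every $g\in\langle a\rangle$ satisfies $(g^s)^h=g^{s+1}$, so $g^h=g$ forces $g=1$.
\end{proof}

We can now separate the two sides of the second defining relation.

\begin{prop}\label{key}
We have $a^p=w^2=\zeta^4=1$, and $\zeta$ is central in $G$.
\end{prop}

\begin{proof}
Set $z=a^p=w^2$. The subgroup $\langle z\rangle$ is centralized by $a$ and $w$, and is normalized by $h$ by Lemma \ref{order}. It is therefore normal in $G$ by Lemma \ref{gen}.

The automorphism group of $\langle z\rangle$ is abelian, so the action of $G$ on $\langle z\rangle$ factors through $G/[G,G]$. In this quotient $w$ equals $v^{-1}$. Since $w$ acts trivially, we infer that
\begin{equation}\label{vz}
\text{every conjugate of $v$ commutes with $z$.}
\end{equation}

The group $\langle a\rangle/\langle z\rangle$ has order dividing $p$, and $h$ acts on it as the $\lambda$th power map, by (\ref{s}) and (\ref{def}). Thus $\zeta=h^k$ acts trivially on it, and
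$$
d=[\zeta,a^s]=(a^{-s})^\zeta a^s\in\langle z\rangle .
$$
Set $v'=v^{a^s}$. Then
\begin{equation}\label{three}
v^3=\zeta,\qquad (v')^3=\zeta^{a^s}=\zeta d,\qquad w=v(v')^{-2},\qquad w^2=z.
\end{equation}

Consider the subgroups
$$
Q=\langle v,v'\rangle,\qquad C=\langle z,\zeta\rangle=\langle z,\zeta d\rangle .
$$
By (\ref{three}), $C\subseteq Q$. In view of (\ref{vz}) and (\ref{three}), the first description of $C$ shows that it is centralized by $v$, and the second that it is centralized by $v'$. Thus $C$ is central in $Q$.

Modulo $C$ we have $v^3=(v')^3=(vv')^2=1$. By Theorem \ref{carm}, $Q/C$ is an image of $A_4$, so its order divides $12$. By Theorem \ref{transfer}, $g\mapsto g^{12}$ is a homomorphism $Q\to C$. Applying it to $w=v(v')^{-2}$ gives
\begin{equation}\label{twelve}
z^6=w^{12}=v^{12}(v')^{-24}=\zeta^4(\zeta d)^{-8}=\zeta^{-4}d^{-8}.
\end{equation}

In particular, $\zeta^4\in\langle a\rangle$. But $\zeta^4$ is a power of $h$, so $\zeta^4=1$ by Lemma \ref{order}. Since $\zeta d$ is conjugate to $\zeta$ and $C$ is abelian, it follows that $d^4=1$. Now (\ref{twelve}) reduces to $z^6=1$. The order of $a$ is relatively prime to $6$, so $z=1$, and hence $d=1$.

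Thus $\zeta$ commutes with $a^s$, which generates $\langle a\rangle$. It also commutes with $x$, so it is central.
\end{proof}

\section{The structure of $G(p,s)$}\label{structure}

We maintain the notation of Section \ref{relations}.

\begin{prop}\label{upper}
We have $|G|\leq 2kp\,(p+2)!$.
\end{prop}

\begin{proof}
We work in $\overline G=G/\langle\zeta\rangle$, keeping the same names for the images of elements of $G$. By Proposition \ref{key},
$$
a^p=h^k=v^3=1,\qquad a^h=a^\lambda,\qquad (v\,v^{a^s})^2=1 .
$$
For $i\in\F_p$ set $v_i=v^{a^i}$. As $h$ commutes with $v$,
$$
v_i^a=v_{i+1},\qquad v_i^h=v_{\lambda i}.
$$

Conjugating $(v_0v_s)^2=1$ by powers of $h$ and $a$ gives $(v_iv_j)^2=1$ whenever $j-i\in s\langle\lambda\rangle$. Since $v_jv_i$ is conjugate to $v_iv_j$, the same holds when $i-j\in s\langle\lambda\rangle$. By our choice of $\lambda$, this covers all pairs $i\neq j$. By Theorem \ref{carm}, the subgroup $V=\langle v_i\mid i\in\F_p\rangle$ has order at most $(p+2)!/2$.

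The elements $a,h,v$ generate $\overline G$ and normalize $V$. The quotient $\overline G/V$ is generated by the images of $a$ and $h$, so it has order at most $pk$. As $\zeta^4=1$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
We construct an image of $G$ whose order attains the bound of Proposition \ref{upper}.

Let $\Omega=\F_p\cup\{\infty,\infty'\}$. Let $E=2.A_{p+2}$ be the double cover of $\mathrm{Alt}(\Omega)$, with central involution $\epsilon$. Form the central product
$$
F=E\circ\langle u\rangle,\qquad u^2=\epsilon,
$$
which has order $2\,(p+2)!$. The group
$$
U=\langle \sigma,\eta\mid \sigma^p=\eta^{4k}=1,\ \sigma^\eta=\sigma^\lambda\rangle
$$
has order $4kp$. It acts on $\Omega$ by $i^\sigma=i+1$ and $i^\eta=\lambda i$, fixing $\infty$ and $\infty'$. Hence it acts on $E$, and we extend this action to $F$ by fixing $u$.

In $F\rtimes U$, the elements $u$ and $\eta^k$ are central of order $4$. Set
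$$
L=(F\rtimes U)/\langle \eta^k u\rangle .
$$
Then $|L|=2kp\,(p+2)!$, both $F$ and $U$ embed in $L$, and $\eta^k=u^3$ in $L$.

For $i\in\F_p$, let $e_i\in E$ be the unique preimage of order $3$ of $(i,\infty,\infty')$. Uniqueness gives $e_i^\sigma=e_{i+1}$ and $e_i^\eta=e_{\lambda i}$. If $i\neq j$, then $e_ie_j$ maps to $(i,\infty')(j,\infty)$, so $(e_ie_j)^2=\epsilon$ by Theorem \ref{cover}.

The element $\nu=e_0u$ commutes with $\eta$, and $\nu^3=u^3=\eta^k$. Choose integers $m,n$ such that $3m+kn=1$, and set $\xi=\eta^m\nu^n$. Then
$$
\xi^3=\eta^{3m+kn}=\eta,\qquad \xi^k=\nu^{3m+kn}=\nu .
$$
Consequently,
$$
\xi^{-3}\sigma^s\xi^3=\sigma^{s\lambda}=\sigma^{s+1},
$$
$$
(\xi^k\sigma^{-s}\xi^{-2k}\sigma^s)^2=\big(e_0u\,(e_su)^{-2}\big)^2=(e_0e_s)^2u^{-2}=1=\sigma^p .
$$
Thus $a\mapsto\sigma$, $x\mapsto\xi$ defines a homomorphism $G\to L$. Its image contains $\sigma$, $\eta$, $\nu^3=u^{-1}$ and $\nu^4=e_0$. It therefore contains $\epsilon$ and all the $e_i$, and so equals $L$. By Proposition \ref{upper}, $G\cong L$. The subgroup $E$ is normal in $L$, and $L/E\cong U/\langle\eta^{2k}\rangle$ is metacyclic.

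Suppose that $k=(p-1)/2$, so that $k$ is odd. Then $U=T\times\langle\eta^k\rangle$, where $T=\langle\sigma,\eta^4\rangle$ acts faithfully on $\F_p$ as the subgroup of index $2$ in $AGL(1,p)$. It follows that $L=F\rtimes T$.

As $T$ has odd order, it acts by even permutations. By the Schur--Zassenhaus theorem, $T\to\mathrm{Alt}(\Omega)$ lifts to a homomorphism $T\to E$, say $t\mapsto\tilde t$. Each element $t\,\tilde t^{-1}$ centralizes $F$, and these elements form a complement to $F$ in $L$. Hence $L\cong F\times T$, which proves (a).

Suppose finally that $k=p-1$. The actions of $E$ and $U$ on $\Omega$, together with $u\mapsto 1$, define a homomorphism $L\to\mathrm{Sym}(\Omega)$. Its image contains $\mathrm{Alt}(\Omega)$ as well as the image of $\eta$, which is a cycle of even length $p-1$. This proves (b).
\end{proof}

\section{Finiteness of $H(\alpha,\beta,\gamma)$}

Set $H=H(\alpha,\beta,\gamma)$ and $D=\langle X,Y\rangle$.

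\begin{lemma}\label{central}
The subgroup $D$ is normal of finite index in $H$, and $X^\alpha$ is central in $D$.
\end{lemma}

\begin{proof}
The elements $Y$ and $Y^{-\beta}X$ generate $D$, so the first two relations give $D^Z\subseteq D$. As $Z^\gamma\in D$, we have $D=D^{Z^\gamma}\subseteq D^Z$. Thus $D$ is normal, of index dividing $\gamma$.

The identities
$$
[Y^{-\beta}X,Y]=[X,Y],\qquad [X^{\alpha+1},X^\alpha Y]=[X^{\alpha+1},Y]
$$
hold in every group. Since $[X,Y]=Z^\gamma$ commutes with $Z$,
$$
[X,Y]=[Y^{-\beta}X,Y]^Z=[X^{\alpha+1},X^\alpha Y]=[X^{\alpha+1},Y].
$$
This says that $X^{-1}X^Y=X^{-\alpha-1}(X^{\alpha+1})^Y$. Cancelling, we obtain $(X^\alpha)^Y=X^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The abelianization is read off from the presentation.

Let $W$ be the normal closure of $X^\alpha$ in $H$. By Lemma \ref{central}, $W$ is central in $D$. In $H/W$ the defining relations are equivalent to
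\begin{equation}\label{sol}
X^\alpha=1,\qquad [Y,Z]=1,\qquad Y^X=YZ^{-\gamma},\qquad Z^X=Y^{-\beta}Z^{1+\beta\gamma}.
\end{equation}
Indeed, the first relation becomes $[Y,Z]=1$ and the third is $Y^X=YZ^{-\gamma}$. Given these, the second reads $(ZY^\beta)^X=Z$, which is the last equation in (\ref{sol}).

Thus $X$ acts on the abelian normal subgroup $\langle Y,Z\rangle$ of $H/W$ through the matrix
$$
A=\begin{pmatrix}1&-\gamma\\-\beta&1+\beta\gamma\end{pmatrix},
$$
and $A^\alpha$ acts trivially. Here $A$ has determinant $1$ and trace greater than $2$, so no eigenvalue of $A$ is a root of unity. Hence $\Z^2/\Z^2(A^\alpha-I)$ is finite, and therefore so is $H/W$. By Theorem \ref{transfer}, $[D,D]$ is finite.

Relative to the generators $Y,X$, the element $Z$ acts on $D/[D,D]$ through the matrix
$$
B=\begin{pmatrix}1&\alpha\\ \beta&1+\alpha+\alpha\beta\end{pmatrix},
$$
and $B^\gamma$ acts trivially because $Z^\gamma\in D$. The characteristic polynomial of $B$ takes the value $1+\alpha>0$ at $0$ and the value $-\alpha\beta<0$ at $1$. Its roots therefore lie in $(0,1)$ and $(1,\infty)$, so $B^\gamma-I$ is non-singular. It follows that $D/[D,D]$ is finite. Hence $D$ is finite, and so is $H$.

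Suppose that $3\mid\alpha$ and $\beta\gamma$ is odd. Modulo $2$, the matrix $A$ has characteristic polynomial $t^2+t+1$, and hence order $3$. Thus $\F_2^2\rtimes\langle A\rangle\cong A_4$ has generators satisfying (\ref{sol}), and is an image of $H$.
\end{proof}

The last assertion distinguishes $H(3,3,3)$, for example, from the groups of Mennicke \cite{Me} and Wamsley \cite{W}, namely
$$
\langle x,y,z\mid x^y=x^l,\ y^z=y^m,\ z^x=z^n\rangle
$$
and
$$
\langle x,y,z\mid x^z=x^l,\ y^{z^{\pm1}}=y^m,\ [x,y]=z^n\rangle .
$$
An element of $A_4$ that normalizes a cyclic subgroup also centralizes it. In an epimorphism from a group of the first kind onto $A_4$, the images of the generators would therefore commute. For the second kind, the image of $z$ would be central, hence trivial, and the images of $x$ and $y$ would commute. So neither kind maps onto $A_4$.

\end{document}
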